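\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bg}{\overline{g}}
\newcommand{\bh}{\overline{h}}
\newcommand{\bA}{\overline{A}}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\bHess}{\overline{Hess}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}

\title{A Short Proof of the Variational Formulae for Renormalized Volume of Minimal Submanifolds}
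\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of Marx-Kuo's formulae for the first and second variations of the renormalized volume of a minimal submanifold $Y^m$ of a Poincar\'e--Einstein manifold $M^{n+1}$. The proof covers every dimension and codimension, allows $C^{m+1,\alpha}$ boundaries, and includes the boundary regularity that the formulae require. One barrier and one first order system of ODEs produce the expansions of $Y$ and of its variations together. Both formulae then come from the classical first variation of area. No nondegeneracy hypothesis is needed. We also restore a Hessian term that is missing from the second variation formula as originally stated, and show by example that it cannot be omitted.
\end{abstract}

\section{Introduction}
Give the half-space $\HH^{n+1}=\R^n\times\{x>0\}$ its hyperbolic metric, and let $Y^m$ be a minimal submanifold that meets $\{x=0\}$ along a closed submanifold $\gamma$. The volume of $Y$ is infinite, but if $Y$ is regular enough at $\gamma$ then
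\[
\Vol(Y\cap\{x>\eps\})=a_0\eps^{1-m}+a_2\eps^{3-m}+\dots+a\log\eps+\RV(Y)+o(1).
\]
The constant $\RV(Y)$ is the \textbf{renormalized volume}. The definition carries over to a Poincar\'e--Einstein (PE) manifold, with a special boundary defining function in place of the height $x$.

Marx-Kuo \cite[\S8]{MK} expressed the first two derivatives of $\RV$ along a family of minimal submanifolds as integrals over $\gamma$. Here we derive that theorem, and the regularity theory beneath it, from the maximum principle, interior estimates and integration in $x$.

\subsection{Background}
Graham and Witten \cite{GW} defined $\RV(Y)$ and found the formal expansion of $Y$ at infinity; see also Graham and Reichert \cite{GR}. Alexakis and Mazzeo \cite{AM} studied the variations of $\RV$ for surfaces in hyperbolic $3$-manifolds. Gursky, Nguyen and Tyrrell \cite{GNT} recently worked out the first variation for surfaces in $\HH^{n+1}$, following \cite{MK} and assuming regularity up to the boundary.

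The only treatment of the general case that we know is \cite{MK}. There the expansion of $Y$ comes from Allard's theorem and a parametrix in the edge calculus. The two variational vector fields are then expanded separately, using the Jacobi operator, a parity theorem for the second fundamental form, and the second variation of mean curvature. The formulae are extracted by meromorphic continuation. We use none of these steps.

Our ingredients have a history of their own. Tangential estimates by barriers and scaling, followed by an ODE in $x$, are the method of Lin \cite{Lin} and Han and Jiang \cite{HJ} for a single hypersurface in $\HH^{n+1}$. Jiang and Xie \cite{JX} extended that theory to area-minimizing currents of higher codimension in $\HH^{n+1}$, and equation \eqref{MSS} below is the curved form of their system. The blow-up argument that replaces Allard's theorem is White's \cite{White}. Taking the radial momentum as an unknown is borrowed from Hamiltonian holographic renormalization \cite{PS}, and shape derivatives are often computed as boundary terms at a cutoff in the physics literature, for example in \cite{Carmi}.

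\subsection{Statement of Results}
Let $Y_t=\exp_Y(S_t)$ be minimal submanifolds of $(M^{n+1},g)$, of dimension $2\le m\le n$, with $S_t$ normal to $Y=Y_0$. Dots denote $t$-derivatives at $0$, and $\bh$ is the metric induced by $\bg=x^2g$. For a function $f$ on $Y$, let
\[
I(f)=\int_\gamma f\sqrt{\det\bh}\;dA_\gamma
\]
be its integral over the slice at height $x$. We write $[\,\cdot\,]^{(j)}$ and $[\,\cdot\,]^{(j,\log)}$ for the coefficients of $x^j$ and $x^j\log x$. The first two derivatives of $x$ along the variation are
\begin{equation}\label{xdots}
\dot x=dx(\dot S),\qquad \ddot x=dx(\ddot S)+\Hess x(\dot S,\dot S).
\end{equation}
Norms and $\Hess$ refer to $g$, while $\nabla$ and $\Delta$ are the gradient and Laplacian of $g|_Y$. The following is Theorem \ref{Main}, whose hypotheses are given in \S\ref{Prelim}.

\begin{theorem*}
The function $t\mapsto\RV(Y_t)$ is $C^2$, and
\[
\boxed{\begin{aligned}
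\frac{d}{dt}\RV(Y_t)\Big|_{t=0}&=[I(\dot x)]^{(m)},\\
\frac{d^2}{dt^2}\RV(Y_t)\Big|_{t=0}&=\big[I\big(\ddot x+\tfrac12\|\dot S\|^2\Delta x\big)\big]^{(m)}
-\big[I\big(\dot x^2+\tfrac12\|\dot S\|^2\|\nabla x\|^2\big)\big]^{(m+1)}\\
&\qquad-\big[I\big(\dot x^2+\tfrac12\|\dot S\|^2\|\nabla x\|^2\big)\big]^{(m+1,\log)}.
\end{aligned}}
\]
The last term vanishes when $m$ is even.
\end{theorem*}

\begin{remark}
The second formula differs from the statement in \cite[\S8]{MK} in two places. First, the computation in \cite[\S9]{MK} also arrives at $\ddot x$, but then replaces it by $dx(\ddot S)$. This loses the Hessian in \eqref{xdots}, and the resulting formula is false; see \S\ref{Examples}. Second, the factor $\frac12$ in the logarithmic term appears in the proof in \cite{MK} but not in the statement. Corollary \ref{Explicit} gives the corrected formula in codimension $1$.
\end{remark}

\subsection{Outline of Proofs}
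Three observations keep the argument short.
\begin{itemize}
\item The singular term of the minimal surface system is exactly $-\frac mx\p_xu$. It commutes with derivatives along the boundary and with $\p_t$. So one linear estimate controls $Y$ and both of its variations (\S\ref{Barrier}--\S\ref{Tangential}).
\item In terms of $u$ and its momentum $p$, the system reads $x\p_xu=x\Phi$, $(x\p_x-m)p=x\Psi$, where $\Phi$ and $\Psi$ contain no $x$-derivatives. Each integration gains one order of the expansion, and evenness is the symmetry $p\mapsto-p$ (\S\ref{Iteration}). The fields $\dot S$ and $\ddot S$ are then explicit in $u$ (\S\ref{Fields}).
\item Every $Y_t$ is minimal, so the first variation formula holds for all $t$ and can be differentiated. This gives exact identities for the derivatives of the volume above height $\eps$, with no curvature terms. The theorem is their constant term (\S\ref{Proof}).
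\end{itemize}

\section{Preliminaries}\label{Prelim}
\subsection{The Ambient Metric}
Fix $0<\alpha<1$. The manifold $(M^{n+1},g)$ is conformally compact. On a collar of $\p M$ we have $g=x^{-2}\bg$ and $\bg=dx^2+k$, where $k$ is a family of metrics on $\p M$ of the form
\begin{equation}\label{kExp}
k=\sum_{0\le 2j<n}k_{2j}x^{2j}+Kx^n\log x+k_nx^n+k_{n+1}x^{n+1}+O(x^{n+1+\alpha}).
\end{equation}
The coefficients are smooth, $K=0$ for $n$ odd, and $k_{n+1}=0$ for $n$ even. The remainder keeps its bound under $x\p_x$ and derivatives along $\p M$. This is the class of metrics treated in \cite{MK}. It contains the PE metrics with smooth conformal infinity \cite{FG,CDLS}, and the Einstein equation plays no further role. We only work near the closure of $Y$, so the half-space model is allowed too.

The Christoffel symbols of $\bg$ are bounded, and $\bHess x=\frac12\p_xk$. The Hessians of the two metrics are related by
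\begin{equation}\label{Conformal}
\Hess\psi=\bHess\psi+x^{-1}\big(dx\otimes d\psi+d\psi\otimes dx-(\p_x\psi)\,\bg\big).
\end{equation}

\subsection{Families of Minimal Submanifolds}
A \emph{family} is a proper map $F:[-t_0,t_0]\times Y^m\to M$, of class $C^2$ in $t$ with values in $C^\infty_{\rm loc}$, such that each $F_t$ is a minimal immersion. We write $Y_t$ for the immersed submanifold and count volume with multiplicity.

\begin{assumption}\label{A1}
As $\eps\to0$, the set $Y_t\cap\{x\le\eps\}$ converges in $\bg$-Hausdorff distance to $\gamma_t\subset\p M$, uniformly in $t$. In a tubular neighborhood of some smooth closed $\Sigma^{m-1}\subset\p M$, each $\gamma_t$ is the graph of a normal section $\varphi_t$, and $t\mapsto\varphi_t$ is a $C^2$ path in $C^{m+1,\alpha}$.
\end{assumption}

\begin{assumption}\label{A2}
For some $r_0\in(0,1)$ we have $\Vol_{\bg}(Y_t\cap B_r(y))\le(1+o(1))\,\omega_mr^m$ as $x(y)\to0$, uniformly in $t$, $y\in Y_t$ and $r\le r_0x(y)$. Here $B_r$ is a $\bg$-ball and $\omega_m$ is the volume of the unit ball in $\R^m$.
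\end{assumption}

Assumption \ref{A1} spells out what it means for a $C^{m+1,\alpha}$ boundary to vary twice differentiably; one may take $\Sigma$ to be a smoothing of $\gamma=\gamma_0$. Assumption \ref{A2} is the mass hypothesis of \cite[\S3]{MK}, taken uniformly along the family. It is automatic if, near $\p M$, the closures of the $Y_t$ are embedded $C^1$ submanifolds with boundary that vary continuously in $C^1$.

Over any compact part of $Y$, and for small $t$, we can reparametrize so that $F_t=\exp^g(S_t)$ with $S_t$ normal to $Y$. This defines $\dot S$ and $\ddot S$ on all of $Y$. They are the velocity and covariant acceleration of $\exp^g(S_t)$ at $t=0$, which gives \eqref{xdots}.

We use coordinates $s$ on $\Sigma$ and linear coordinates $z$ on its normal fibers, and $\p$ denotes the gradient in $(s,x)$. All estimates are uniform in $t$ and locally uniform in $s$. They hold for $0<x\le\delta$, and we decrease $\delta$ finitely many times without comment.

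\subsection{Expansions}
A continuous function $f(s,x,t)$ on $\{x>0\}$ \emph{expands to order} $l\ge0$ if
\[
f=f_0+\sum_{j=1}^{l}\sum_{i\ge0}f_{ji}\,x^j\log^ix+O(x^{l+\alpha}),
\]
where the sum is finite and the coefficients are continuous in $(s,t)$. The coefficients are unique. We say that $x^j\log^ix$ has \emph{order} $j$, and that it is \emph{pure} if $i=0$. We need three facts.
\begin{itemize}
\item[(E1)] A smooth function of quantities that expand to order $l$ also expands to order $l$, by Taylor's theorem. Likewise, if $u$ expands to order $l\le n+1$, then so do $k$ and its derivatives along $\p M$, evaluated at $z=u$. So does $\p_xk$ if $l\le n$.
\item[(E2)] Let $D$ be $\p_s$, $\p_t$ or $x\p_x$. If $f$ and $Df$ both expand to order $l$, the second expansion is the termwise derivative of the first. To see this, integrate $Df$ along a segment and use uniqueness.
\item[(E3)] Let $\nu\in\{0,m\}$. If $f$ expands to order $l$ and $w$ is a continuous solution of $(x\p_x-\nu)w=xf$, then $w$ expands to order $l+1$. Indeed,
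\[
w(x)=x^\nu\Big(\delta^{-\nu}w(\delta)-\int_x^\delta\xi^{-\nu}f(\xi)\,d\xi\Big),
\]
and the remainder of $f$ contributes a multiple of $x^\nu$ plus $O(x^{l+1+\alpha})$. Apart from a multiple of $x^\nu$, a term $x^{j-1}$ of $f$ contributes $x^j/(j-\nu)$ if $j\ne\nu$, and $x^\nu\log x$ if $j=\nu$.
\end{itemize}

\subsection{Standard Interior Results}
Besides the first variation formula, we quote only the following textbook results.
\begin{itemize}
\item \emph{Schauder estimates.} Let a vector-valued $w$ solve $a^{ij}\p_i\p_jw+c_1\p w+c_0w=f$ on the unit ball, with $a^{ij}$ scalar and uniformly elliptic, and with coefficients bounded in $C^{l,\alpha}$. Then $\|w\|_{C^{l+2,\alpha}(B_{1/2})}\le C(\sup|w|+\|f\|_{C^{l,\alpha}})$. This is the scalar estimate of \cite[Ch.~6]{GT}, with the lower order coupling absorbed by interpolation.
\item \emph{Compactness.} Pointed minimal immersions with uniformly bounded second fundamental forms, in smoothly converging metrics, have a subsequence that converges locally smoothly.
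\item \emph{Monotonicity} \cite[\S17]{Simon}. A complete minimal $m$-submanifold of Euclidean space that passes through $0$, and has volume at most $\omega_mr^m$ in every $B_r(0)$, is a plane.
\end{itemize}

\section{Expansion of the Graph Function}
Call a quantity on $\Sigma$ \emph{local} if its value at a point is determined by finitely many derivatives there of $\varphi_t$ and of the coefficients in \eqref{kExp}.

\begin{theorem}\label{Expansion}
Under Assumptions \ref{A1} and \ref{A2}, $Y_t\cap\{x\le\delta\}$ is a graph $z=u(s,x,t)$ over $\Sigma\times(0,\delta]$. For $j\le2$, $i\le1$ and $|\beta|+i\le m+1$, the function $\p_t^j\p_s^\beta\p_x^iu$ expands to order $m+1-|\beta|-i$. Moreover
\[
\boxed{u=\varphi+u_2x^2+\dots+u_{m+1}x^{m+1}+Ux^{m+1}\log x+O(x^{m+1+\alpha}),}
\]
where the terms of order at most $m$ are pure even powers, and $U=0$ for $m$ even. All coefficients other than $u_{m+1}$ are local.
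\end{theorem}

\subsection{A Barrier}\label{Barrier}
For a function $\psi$ on an open subset of the collar, define along $Y_t$
\[
L\psi=\tr_{\bh}\bHess\psi-\frac mx\,\p_x\psi .
\]
Since $Y_t$ is minimal, $\Delta\psi$ is the $g$-trace of $\Hess\psi$ over $TY_t$. By \eqref{Conformal}, $\Delta\psi=x^2L\psi$ at each critical point of $\psi|_{Y_t}$. Hence $L\psi\le0$ at a local maximum of $\psi|_{Y_t}$, and $L\psi=0$ if $\psi$ vanishes on $Y_t$.

\begin{lemma}\label{BarrierLemma}
Let $1\le\mu\le2$ and $\rho^2=|s-s_0|^2+x^2$. Let $\Omega$ be the part of $Y_t\cap\{x\le\delta\}$ over a coordinate ball centered at $s_0$. Suppose that on $\Omega$
\[
|w|\le1,\qquad|Lw|\le x^{\mu-2},\qquad|w|\le|s-s_0|^\mu+o(1)\ \text{ as }x\to0.
\]
Then $|w|\le C\rho^\mu$ on $\Omega$, with $C$ independent of $w$ and $t$.
\end{lemma}

\begin{proof}
We have $|dx|_{\bh}\le1$, $m\ge2$ and $\p_x\rho\ge0$. So, whatever the tangent planes of $Y_t$ are,
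\[
Lx^\mu\le\mu(\mu-1-m+Cx)\,x^{\mu-2}\le-\tfrac12x^{\mu-2},\qquad L\rho^\mu\le C\rho^{\mu-2}\le Cx^{\mu-2}.
\]
Put $\psi=C_1\rho^\mu+C_2x^\mu$. Choose $C_1\ge1$ so that $C_1\rho^\mu\ge1$ on the top and sides of $\Omega$, and then $C_2>0$ so that $L\psi<-x^{\mu-2}$. By properness, a positive supremum of $\pm w-\psi$ would be attained in the interior of $\Omega$. This is impossible because $L(\pm w-\psi)>0$.
\end{proof}

\subsection{Showing $Y_t$ is a Graph}
\begin{lemma}\label{Graph}
$Y_t\cap\{x\le\delta\}$ is a graph $z=u(s,x,t)$ with $|u-\varphi|\le Cx^2$ and $|\p u|+x|\p^2u|\le C$.
\end{lemma}

\begin{proof}
The function $w=z-\varphi_t(s)$ has $Lw$ bounded. Applying Lemma \ref{BarrierLemma} to its components with $\mu=2$, and evaluating at $s=s_0$, gives $|w|\le Cx^2$ on $Y_t$.

Next we claim that the $\bg$-second fundamental form satisfies $|\bA|\le C/x$. Otherwise there are $y_i\in Y_{t_i}$ with $x_i=x(y_i)\to0$ and $x_i|\bA(y_i)|\to\infty$. Let $y_i'$ maximize $(x_i/2-\operatorname{dist}_{\bg}(\cdot,y_i))|\bA|$ on $Y_{t_i}\cap B_{x_i/2}(y_i)$, and dilate about $y_i'$ by $\lambda_i=|\bA(y_i')|$. The dilated submanifolds have curvature $1$ at the origin, and at most $2$ on balls whose radii tend to infinity. They are minimal for the metrics $\lambda_i^2x(y_i')^2g$. These converge smoothly to a Euclidean metric, as do the $\lambda_i^2\bg$, because $\lambda_ix(y_i')\to\infty$. So a subsequence converges to a complete minimal submanifold that is not flat. By Assumption \ref{A2} its volume in $B_r(0)$ is at most $\omega_mr^m$ for every $r$, contradicting monotonicity.

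Follow a unit speed $\bh$-geodesic of $Y_t$ from a point at height $x$, for time $x^{3/2}$. Along it $|w|\le Cx^2$ and $|w''|\le C/x$, so Taylor's formula gives $|w'(0)|\le C\sqrt x$. Therefore the projection of $Y_t$ to $\Sigma\times(0,\delta]$ is a local diffeomorphism, and being proper it is a covering. Each sheet satisfies $|u-\varphi|\le Cx^2$ and $|\p(u-\varphi)|\le C\sqrt x$. Over each component of $\Sigma$ there is a sheet, by Assumption \ref{A1}. Two sheets would approach the same plane after dilation by $1/x$, giving a volume ratio of at least $2-o(1)$, against Assumption \ref{A2}. Finally $|\p^2u|\le C(1+|\bA|)\le C/x$.
\end{proof}

Since $z-u$ vanishes on $Y_t$, we have $L(z-u)=0$. With $a,b$ running over $(s,x)$, this reads
\begin{equation}\label{MSS}
\bh^{ab}(s,x,u,\p u)\,\p_a\p_bu-\frac mx\,\p_xu=\Theta(s,x,u,\p u).
\end{equation}
Here $\bh^{ab}$ and $\Theta$ are smooth functions of $\p u$, $\bg$ and the Christoffel symbols of $\bg$.

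Write $f=\cO(x^\mu)$ if $|\p^jf|\le C_jx^{\mu-j}$ for all $j\ge0$. Dilate the graph over the ball of radius $x/2$ about $(s,x)$ to unit size. By Lemma \ref{Graph} the result is bounded in $C^2$ after a translation, and \eqref{MSS} becomes uniformly elliptic with bounded coefficients. Repeated use of the Schauder estimates gives $\p u=\cO(1)$. Thus, on functions of $(s,x)$,
\[
L=\bh^{ab}\p_a\p_b-\frac mx\p_x+\cO(1)\,\p,\qquad\bh^{ab}=\cO(1).
\]

\subsection{Derivatives in $s$ and $t$}\label{Tangential}
\begin{lemma}\label{Linear}
Let $1<\mu\le2$. Let $w(s,x)$ be vector-valued, smooth for $x>0$, and continuous up to $x=0$ with boundary value $w_0\in C^{1,\mu-1}$. If $Lw=\cO(1)\,\p w+\cO(1)\,w+\cO(x^{\mu-2})$, then
\begin{equation}\label{LinearEst}
w=w_0+O(x^\mu),\qquad\p w=\p w_0+O(x^{\mu-1}),\qquad\p^2w=\cO(x^{\mu-2}).
\end{equation}
The constants have the form $C(1+\sup|w|)$, where $C$ depends only on the bounds for $w_0$ and for the terms of the equation.
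\end{lemma}

\begin{proof}
Dividing by $1+\sup|w|$, we may assume $|w|\le1$. If $\ell(s)$ is affine with bounded coefficients, then $w-\ell$ solves an equation of the same kind. The Schauder estimates on the ball $B$ of radius $x/2$ about $(s_0,x)$ give
\begin{equation}\label{Scaled}
x^j|\p^j(w-\ell)|(s_0,x)\le C_j\big(\sup\nolimits_B|w-\ell|+x^\mu\big).
\end{equation}
With $\ell=0$ we get $|\p w|\le C/x$, hence $|Lw|\le C/x$. Lemma \ref{BarrierLemma} with exponent $1$ gives $|w-w_0(s_0)|\le C\rho$. With $\ell=w_0(s_0)$ we now get $|\p w|\le C$, hence $|Lw|\le Cx^{\mu-2}$. Lemma \ref{BarrierLemma} with exponent $\mu$ gives $|w-\ell|\le C\rho^\mu$, where $\ell$ is the first order Taylor polynomial of $w_0$ at $s_0$. For this $\ell$, \eqref{Scaled} is \eqref{LinearEst}.
\end{proof}

\begin{lemma}\label{TangentialLemma}
Let $Z=\p_t^j\p_s^\beta$ with $j\le2$ and $|\beta|\le m$. Then \eqref{LinearEst} holds with $w=Zu$, $w_0=Z\varphi$ and $\mu=1+\alpha$.
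\end{lemma}

\begin{proof}
We induct on the order of $Z$. Since $Lu=Lz=\cO(1)$, Lemma \ref{Linear} applies to $u$ with $\mu=2$. This settles $Z=1$ and shows that $\p^2u=\cO(1)$.

Now apply $Z$ to \eqref{MSS}, noting that it commutes with $\frac mx\p_x$. For each $Z'$ of lower order that arises, $Z'u$ and $\p Z'u$ are $\cO(1)$, and $\p^2Z'u=\cO(x^{\alpha-1})$. No term has two factors of the last kind, because \eqref{MSS} is linear in $\p^2u$. Hence $w=Zu$ satisfies
\begin{equation}\label{Differentiated}
Lw=\cO(1)\,\p w+\cO(1)\,w+\cO(x^{\alpha-1}).
\end{equation}
If $Z=\p_sZ'$, the inductive estimate for $\p Z'u$ says that $w$ is continuous up to $x=0$, with boundary value $Z\varphi\in C^{1,\alpha}$. Lemma \ref{Linear} then finishes the step.

Otherwise $Z=\p_t^j$, and we take instead the difference quotient
\[
w=\tau^{-1}\big(\p_t^{j-1}u(\cdot,t+\tau)-\p_t^{j-1}u(\cdot,t)\big).
\]
This is a continuous section over all of $\Sigma\times[0,\delta]$, so $\Lambda=\sup|w|$ is finite. Its boundary value is bounded in $C^{1,\alpha}$. Subtracting the equations at times $t+\tau$ and $t$ gives \eqref{Differentiated} again, uniformly in $\tau$. By Lemma \ref{Linear}, $|w|\le C+C(1+\Lambda)x$. So $|w|\le C+\Lambda/2$ on a collar $\{x\le\delta'\}$ independent of $\tau$. On the compact set $\{\delta'\le x\le\delta\}$, $w$ is uniformly bounded because the family is $C^2$ in $t$. Thus $\Lambda$ is bounded independently of $\tau$, and we let $\tau\to0$ in \eqref{LinearEst}.
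\end{proof}

\subsection{Integration in $x$}\label{Iteration}
\begin{proof}[Proof of Theorem \ref{Expansion}]
Let $J\,ds$ be the $k$-volume element of the slice of $Y_t$ at height $x$. Let $N(v,v)$ be the squared $k$-length of the part of $v^i\p_{z^i}$ normal to that slice. Both $J$ and the positive definite matrix $N$ are smooth functions of $k$ and $u_s$. The volume element of $Y_t$ is
\[
dA=x^{-m}q\,ds\,dx,\qquad q=J\sqrt{1+N(u_x,u_x)}.
\]
Introduce the momentum $p=\p q/\p u_x=JNu_x/\sqrt{1+N(u_x,u_x)}$. Solving for $u_x$ and writing down the Euler--Lagrange equation, we obtain
\begin{equation}\label{System}
\begin{aligned}
x\p_xu&=x\Phi,&\qquad\Phi&=\frac{N^{-1}p}{\sqrt{J^2-N^{-1}(p,p)}},\\
(x\p_x-m)p&=x\Psi,&\Psi&=\frac{\p q}{\p u}-\p_s\cdot\frac{\p q}{\p u_s}.
\end{aligned}
\end{equation}
The denominator stays away from zero since $\p u$ is bounded. Thus $\Phi$ is a smooth function of $k,u_s,p$, odd in $p$. After we substitute $u_x=\Phi$, $\Psi$ becomes a smooth function of $k$, its first derivatives along $\p M$, and $u_s,u_{ss},p,p_s$. It is even in $(p,p_s)$.

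\medskip\noindent\emph{Existence.} Let $Z=\p_t^j\p_s^\beta$ with $j\le2$. We show by induction on $l\le m+1$ that
\begin{center}
$Zu$ expands to order $l$ if $|\beta|\le m+1-l$,\qquad $Zp$ expands to order $l$ if $|\beta|\le m-l$.
\end{center}
For $l=0$ this follows from Lemma \ref{TangentialLemma}, which also shows that $p$ vanishes at $x=0$. Suppose it holds for $l$. By (E1), $Z\Phi$ expands to order $l$ if $|\beta|\le m-l$, and $Z\Psi$ does if $|\beta|\le m-l-1$. Applying $Z$ to \eqref{System} and using (E3) gives the statement for $l+1$. The expansions of $Zu_x=Z\Phi$ were obtained along the way.

\medskip\noindent\emph{Parity.} Suppose that, below order $j\le m$, $u$ has only pure even powers and $p$ only pure odd powers, all with local coefficients. This is true for $j=1$. Below order $m\le n$, $k$ has only pure even powers. So by (E2) and the symmetries in $p$, below order $j$ the function $\Phi$ has only pure odd powers and $\Psi$ only pure even powers, again with local coefficients.

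By (E3) the supposition extends to the terms of order $j$, with one exception. When $j=m$, the terms of order $m$ in $p$ are
\[
p_mx^m+[\Psi]^{(m-1)}x^m\log x,
\]
where $p_m$ is undetermined. The logarithm is absent if $m$ is even.

Finally, $u_x=\Phi$ is the product of $p=O(x)$ with a matrix that has only pure even powers below order $m$ and equals $(J_0N_0)^{-1}$ at $x=0$. Reading off the terms of order $m$ and integrating gives the stated form of $u$. It also gives
\begin{equation}\label{Momentum}
p_m=(m+1)J_0N_0u_{m+1}+\text{a local term that vanishes for $m$ even}.
\end{equation}
This completes the proof.
\end{proof}

\begin{remark}
If $\varphi$ is smooth and \eqref{kExp} continues to all orders, then Lemma \ref{TangentialLemma} holds for every $\beta$ and the induction on $l$ never stops. So $u$ expands to every order.
\end{remark}

\section{Expansions for the Variational Vector Fields}\label{Fields}
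In our coordinates $I(f)=\int_\Sigma fq\,ds$. This function of $x$ is characterized by
\begin{equation}\label{Coarea}
\int_Y\chi(x)f\,dA=\int\chi(x)\,I(f)\,x^{-m}dx\qquad\text{for all }\chi\in C_c^\infty(0,\delta),
\end{equation}
so it does not depend on how the slices are parametrized. We now check that every coefficient in the main theorem exists.

\begin{lemma}\label{Coefficients}
\leavevmode
\begin{enumerate}
\item[(a)] $I(\dot x)$ and $I(dx(\ddot S))$ expand to order $m$.
\item[(b)] $I(\dot x^2)$, $I(\|\dot S\|^2\|\nabla x\|^2)$ and $I(x^2\|\dot S\|^2)$ expand to order $m+1$. For $m$ even they have no logarithm of order $m+1$.
\item[(c)] $xI(\Hess x(\dot S,\dot S))$ and $xI(\|\dot S\|^2\Delta x)$ expand to order $m+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta=z-u(s,x,t)$. The covectors $d\theta^i$ have $\bg$-Gram matrix $N^{-1}+u_x\otimes u_x$; call its inverse $G$. A normal vector $W$ equals $G_{ij}\,d\theta^i(W)\operatorname{grad}_{\bg}\theta^j$, and so $dx(W)=-G(d\theta(W),u_x)$.

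Differentiating $\theta(\exp S_t,t)=0$ in $t$ gives $d\theta(\dot S)=\dot u$. Hence
\begin{equation}\label{Sdot}
\dot x=-G(\dot u,u_x),\qquad\sigma:=x^2\|\dot S\|^2=G(\dot u,\dot u),\qquad e:=x^{-2}\|\nabla x\|^2=1-G(u_x,u_x).
\end{equation}
Differentiating twice and using \eqref{Conformal} gives
\begin{equation}\label{Sddot}
d\theta(\ddot S)=\ddot u+2\,d\dot u(\dot S)-\bHess\theta(\dot S,\dot S)-x^{-1}(2\dot x\,\dot u+\sigma u_x).
\end{equation}

(a) By Theorem \ref{Expansion}, $q$, $G$ and $\dot S$ expand to order $m$, and $u_x/x$ expands to order $m-1$. So does $\p^2u$, where for $u_{xx}$ we use \eqref{MSS}. Thus \eqref{Sddot} expands to order $m-1$, and $dx(\ddot S)=-x\,G(d\theta(\ddot S),u_x/x)$ expands to order $m$.

(b) By \eqref{Sdot} and a partition of unity, each of these is a sum of integrals $\int R(s,k,\dot u,u_s,u_x)\,ds$, with $R$ smooth, compactly supported in $s$, and even in $u_x$. Put $v=u-\varphi$. Apply Taylor's formula in the last two arguments at $(\varphi_s,0)$, and integrate by parts:
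\[
\int R\,ds=\int\big(R_0+R_1\cdot v_s+R_2(\p v,\p v)\big)ds=\int\big(R_0-(\p_s\cdot R_1)\,v+R_2(\p v,\p v)\big)ds.
\]
Here $R_0$ and $R_1$ are smooth functions of $s,k,\dot u,\varphi_s$, and $R_2$ is a smooth function of these and $\p v$. So $R_0$ expands to order $m+1$. The other two terms are $x^2$ times functions that expand to order $m-1$, because $v/x^2$ and $\p v/x$ do.

For $m$ even, the only logarithm that can enter these expansions is $Kx^n\log x$. It does so only in $R_0$, and only when $n=m$. To reach order $m+1$ it would have to multiply a term of order $1$, and $k$, $u$, $\dot u$ have none.

(c) By \eqref{Conformal} and minimality,
\[
x\Hess x(\dot S,\dot S)=2\dot x^2-\sigma+\tfrac x2\,\p_xk(\dot S,\dot S),\qquad
x\|\dot S\|^2\Delta x=2\sigma e-m\sigma+\tfrac x2\,\sigma\tr_{\bh}\p_xk.
\]
The terms containing $\p_xk$ are $x$ times functions that expand to order $m$. The rest are covered by (b).
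\end{proof}

\section{The Variational Formulae}
With $\dot x$ and $\ddot x$ as in \eqref{xdots}, set
\[
P=\dot x^2+\tfrac12\|\dot S\|^2\|\nabla x\|^2,\qquad Q=\ddot x+\tfrac12\|\dot S\|^2\Delta x.
\]

\begin{theorem}\label{Main}
Let $2\le m\le n$, let $g$ satisfy \eqref{kExp}, and let $Y_t^m\subset M^{n+1}$ be a family of minimal submanifolds satisfying Assumptions \ref{A1} and \ref{A2}. Then $\RV(Y_t)$ is defined and is $C^2$ in $t$, and
\[
\boxed{\frac{d}{dt}\RV(Y_t)\Big|_{t=0}=[I(\dot x)]^{(m)},\qquad
\frac{d^2}{dt^2}\RV(Y_t)\Big|_{t=0}=[I(Q)]^{(m)}-[I(P)]^{(m+1)}-[I(P)]^{(m+1,\log)}.}
\]
For $m$ even, $[I(P)]^{(m+1,\log)}=0$.
\end{theorem}

\begin{remark}
\leavevmode
\begin{itemize}
\item In \cite{MK} it is also assumed that $Y_t$ is embedded and graphical near the boundary, that $\dot S$ is $\bg$-bounded, and that $0$ is not in the spectrum of the Jacobi operator. The first two are conclusions here, and the third is not used.
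\item In \cite{MK} the coefficients are taken before integrating over $\gamma$. The two orders agree whenever the integrand itself expands, as it does for smooth data.
\item The Riesz regularization used in \cite{MK} defines the same number $\RV(Y)$. Indeed, $\int_Yx^\zeta dA=\zeta\int_0^\infty\eps^{\zeta-1}\Vol(Y\cap\{x>\eps\})\,d\eps$. A term $\eps^j\log^i\eps$ on $(0,1)$ contributes $(-1)^ii!\,\zeta(\zeta+j)^{-i-1}$, whose finite part at $\zeta=0$ vanishes unless $i=j=0$.
\end{itemize}
\end{remark}

\section{Proof of the Variational Formulae}\label{Proof}
\subsection{Differentiating the Constant Term}
Let $\cA(t,\eps)=\Vol(Y_t\cap\{x>\eps\})$. For $0<\eps\le\delta$ this is $C^2$ in $t$, and $\p_\eps\cA=-\eps^{-m}\int_\Sigma q\,ds$. So for $j\le2$,
\[
(\eps\p_\eps-m)\big(\eps^m\p_t^j\cA\big)=-\eps\int_\Sigma\p_t^jq\,ds .
\]
By Theorem \ref{Expansion} and (E3), $\eps^m\p_t^j\cA$ expands to order $m$. In particular $\RV(Y_t)=[\eps^m\cA]^{(m)}$ is defined. By (E2) it is $C^2$, and
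\begin{equation}\label{Commute}
\frac{d^j}{dt^j}\RV(Y_t)=\big[\eps^m\p_t^j\cA\big]^{(m)}.
\end{equation}

\subsection{First Variation}
Let $\psi=\chi(x)$, where $\chi(0)=0$ and $\chi'\in C_c^\infty(0,\delta)$ is arbitrary. We extend $\psi$ by a constant beyond the collar. It has compact support on $Y_t$, and
\begin{equation}\label{Layer}
\int_{Y_t}\psi\,dA=\int\chi'(\eps)\,\cA(t,\eps)\,d\eps .
\end{equation}
Near its support take $F_t=\exp S_t$, and let $X=\p_tF$. Because $Y_t$ is minimal,
\begin{equation}\label{First}
\frac d{dt}\int_{Y_t}\psi\,dA=\int_{Y_t}\big(d\psi(X)+\psi\operatorname{div}X^\top\big)dA=\int_{Y_t}d\psi(X^\perp)\,dA
\end{equation}
for every small $t$. At $t=0$ the last integrand is $\chi'(x)\dot x$. Since $\chi'$ is arbitrary, \eqref{Coarea} and \eqref{Layer} give $\dot\cA=\eps^{-m}I(\dot x)$. By \eqref{Commute}, this proves the first formula.

\subsection{Second Variation}
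We differentiate \eqref{First} at $t=0$. The volume element is stationary, since $X=\dot S$ is normal and $Y$ is minimal. It remains to find the covariant derivative $D_tX^\perp$.

The field $X^\top$ is a combination of the vectors $\p_aF$ with coefficients that vanish at $t=0$. So $D_tX^\top$ is tangent to $Y$, and the normal part of $D_tX^\perp$ is $\ddot S$. Differentiating $g(X^\perp,\p_aF)=0$ gives $g(D_tX^\perp,\p_aF)=-g(\dot S,D_a\dot S)$. Therefore
\[
D_tX^\perp=\ddot S-\tfrac12\nabla\|\dot S\|^2 .
\]
After one integration by parts,
\[
\frac{d^2}{dt^2}\Big|_{t=0}\int_{Y_t}\psi\,dA
=\int_Y\Big(\Hess\psi(\dot S,\dot S)+d\psi(\ddot S)+\tfrac12\|\dot S\|^2\Delta\psi\Big)dA
=\int_Y(\chi'Q+\chi''P)\,dA.
\]
Now \eqref{Coarea} and \eqref{Layer} give $\ddot\cA=\eps^{-m}I(Q)-\p_\eps\big(\eps^{-m}I(P)\big)$, that is,
\[
\eps^{m+1}\ddot\cA=\eps I(Q)-(\eps\p_\eps-m)I(P).
\]
The left side expands to order $m+1$. So do $\eps I(Q)$ and $I(P)$, by Lemma \ref{Coefficients}. Hence $\eps\p_\eps I(P)$ does too, and by (E2) it may be computed termwise. Since
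\[
(\eps\p_\eps-m)\big(\eps^{m+1}\log^i\eps\big)=\eps^{m+1}\big(\log^i\eps+i\log^{i-1}\eps\big),
\]
the coefficient of $\eps^{m+1}$ on the right is $[I(Q)]^{(m)}-[I(P)]^{(m+1)}-[I(P)]^{(m+1,\log)}$. By \eqref{Commute}, the coefficient on the left is the second derivative of $\RV(Y_t)$. For $m$ even the logarithmic term vanishes by Lemma \ref{Coefficients}(b). This proves Theorem \ref{Main}.\qed

\section{Explicit Formulae and Codimension $1$}
Suppose here that $\gamma$ is smooth, that $\Sigma=\gamma$, and that $(s,z)$ are Fermi coordinates for $k_0$. In codimension $1$, write $\dot S=\dot\phi\,\overline\nu$ and $\ddot S=\ddot\phi\,\overline\nu$, where $\overline\nu$ is the $\bg$-unit normal that equals $\p_z$ along $\gamma$. A subscript $j$ denotes the coefficient of $x^j$.

\begin{corollary}\label{Explicit}
For $m$ even,
\[
\boxed{\frac d{dt}\RV(Y_t)\Big|_{t=0}=-(m+1)\int_\gamma\langle u_{m+1},\dot\varphi\rangle\,dA_\gamma .}
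\]
If also $m=n$, then $\dot\varphi=\dot\phi_0$ and
\[
\boxed{\frac{d^2}{dt^2}\RV(Y_t)\Big|_{t=0}=-(n+1)\int_\gamma\Big(\ddot\phi_0u_{n+1}+\dot\phi_0\dot\phi_{n+1}+2\dot\phi_0^2u_2u_{n+1}\Big)dA_\gamma .}
\]
For $m$ odd, the same formulae hold up to integrals of local terms.
\end{corollary}

\begin{proof}
For $m$ odd we work modulo local terms. For $m$ even those terms vanish by parity. By \eqref{Sdot}, $q\dot x=-p\cdot\dot u$. So Theorem \ref{Main}, applied at each time $t$, and \eqref{Momentum} give
\begin{equation}\label{AllTimes}
\frac d{dt}\RV(Y_t)=-\int_\Sigma[p\cdot\p_tu]^{(m)}ds=-(m+1)\int_\Sigma N_0(u_{m+1},\p_t\varphi)\,J_0\,ds .
\end{equation}
At $t=0$ this is the first formula.

Let $m=n$, and let $H$ be the mean curvature of $\gamma$ in the direction $\p_z$. Then $N_0=1+O(t^2)$ and $J_0\,ds=(1-tH\dot\varphi+O(t^2))\,dA_\gamma$. The terms of order $1$ in the second line of \eqref{System} give $H=2(n-1)u_2$. So the derivative of \eqref{AllTimes} at $0$ is
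\[
-(n+1)\int_\gamma\big(\ddot\varphi\,u_{n+1}+\dot\varphi\,\dot u_{n+1}-2(n-1)\dot\varphi^2u_2u_{n+1}\big)dA_\gamma .
\]
We have $\dot\phi=\dot u\,(N^{-1}+u_x^2)^{-1/2}$. In Fermi coordinates, $u_{n+1}$ enters $N^{-1}+u_x^2$ at order $n+1$ only through $u_x^2$. Hence $\dot\phi_0=\dot\varphi$ and $\dot\phi_{n+1}=\dot u_{n+1}-2(n+1)u_2u_{n+1}\dot\varphi$.

At $x=0$ we have $\dot S=\dot\varphi\,\p_z$ and $\dot x/x=-2u_2\dot\varphi$, and the $z$-lines are $\bg$-geodesics. So \eqref{Sddot} gives $\ddot\phi_0=\ddot\varphi+2u_2\dot\varphi^2$. Substituting proves the second formula.
\end{proof}

\begin{remark}
In \cite{MK} the coefficients of $\dot\phi_0\dot\phi_{n+1}$ and $\dot\phi_0^2u_2u_{n+1}$ are $1-n$ and $-8n$. The relation $\langle u_2,u_{n+1}\rangle_{L^2(\gamma)}=0$ is deduced there from those values, and we do not claim it.
\end{remark}

\section{Application: Hemispheres in $\HH^{m+1}$}\label{Examples}
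We finish by showing that the Hessian in \eqref{xdots} is needed. Let $Y$ be the unit hemisphere in the half-space $\HH^4$, so that $m=3$, and let $Y_t=e^tY$. The Jacobi operator is $\Delta-3$, and the hypotheses of \cite{MK} hold. Dilations are isometries, so $\cA(t,\eps)=\cA(0,e^{-t}\eps)$. Hence $\RV(Y_t)$ is affine in $t$, and its second derivative is $0$.

Here $\dot S$ is the position vector. Also $\ddot S=0$, because reflection in $Y$ exchanges $Y_t$ and $Y_{-t}$. We find $\dot x=x$, $\sigma=1$, $e=1-x^2$, and
\begin{gather*}
I(1)=4\pi\sqrt{1-x^2}=4\pi\big(1-\tfrac12x^2-\tfrac18x^4-\cdots\big),\\
x\Hess x(\dot S,\dot S)=2x^2-1,\qquad xQ=x^2-\tfrac32,\qquad P=\tfrac12(1+x^2).
\end{gather*}
Thus $[I(Q)]^{(3)}=[I(P)]^{(4)}=-5\pi/4$, and Theorem \ref{Main} gives $0$, as it must. The Hessian contributes $-7\pi/2$ to this total, so the formula without it gives $7\pi/2$. If $\ddot S$ is read as the acceleration for $\bg$ instead, that formula gives $3\pi/2$, which is also wrong.

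The Hessian term survives in even dimensions as well. On the unit hemisphere in $\HH^3$, with angular coordinate $\vartheta$, the function $\dot\phi=\big(1-\frac{2x^2}{1+x}\big)\cos2\vartheta$ satisfies $\Delta(\dot\phi/x)=2\dot\phi/x$. So $\dot S=\dot\phi\,\overline\nu$ is a $\bg$-bounded Jacobi field. Its Hessian term is $\int_0^{2\pi}[(2x^2-1)\dot\phi^2]^{(3)}d\vartheta=-4\pi$.

\end{document}
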